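# The complex geodesics of the hexablock and of the pentablock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all complex geodesics of the hexablock and of the pentablock and give explicit left inverses for them.

## 1. Introduction

The $\mu$-synthesis problem for $2\times2$ matrices has produced four much-studied non-convex domains: the symmetrized bidisc, the tetrablock [Abo-Whi-You], the pentablock [Agl-Lyk-You] and the hexablock [Bis-Pal-Tom 1]. The last one contains the other three as holomorphic retracts. The Carathéodory distance equals the Lempert function on each of them. This was proved in [Agl-You 1] and [Cos] for the symmetrized bidisc, in [Edi-Kos-Zwo] for the tetrablock, and recently by Edigarian [Edi] for the other two. Edigarian's exhaustion argument puts any two points on a complex geodesic, but it does not identify the geodesic.

The geodesics of the symmetrized bidisc were found by Pflug and Zwonek [Pfl-Zwo] and by Agler and Young [Agl-You 2]. Those of the tetrablock were studied in [Edi-Zwo], [Edi-Kos-Zwo] and [Kos-Zwo]. For the remaining two domains only special interpolation problems and special families of discs appear to have been treated (see [Als-Lyk], [Man-Pal-Pau] and, for related domains, [Gup-Man-Pal-Pau]). Biswas, Pal and Tomar ask for a classification of all complex geodesics of the hexablock [Bis-Pal-Tom 2, Section 6].

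We solve this problem in Theorem 1. For the pentablock the answer takes a particularly short form (Theorem 2). Apart from two elementary families, its geodesics are rational of degree at most three and are determined by two of their points (Corollary 3). We also obtain a finite-dimensional family of algebraic functions that computes the invariant distance of both domains (Corollary 4).

The method comes from [Pfl-Zwo]. There a geodesic is lifted to the bidisc by taking a root of its discriminant. A component of the lift that is not an automorphism is then moved until the disc meets the zero set of the discriminant, which gives a contradiction. We factor the discriminant $x_1x_2-x_3$ by an outer function, lift to the product of the disc and the matrix ball, and move the free component in the same way.

Some further ideas are borrowed. Lifting by inner–outer factorization goes back to [Abo-Whi-You]. Left inverses defined by counting zeros occur in [Edi-Kos-Zwo]. The optional Blaschke factor in Theorem 1 has a counterpart for ellipsoids [Jar-Pfl-Zei]. We claim no novelty for the geodesics that lie in the tetrablock.

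## 2. Invariant functions and the matrix ball

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary and $d$ the Poincaré distance. The Carathéodory distance and the Lempert function of a domain $D$ are denoted by $c_D$ and $\tilde k_D$ (see [Jar-Pfl]).

A map $f\in\mathcal O(\mathbb D,D)$ is a *complex geodesic* if $F\circ f\in\operatorname{Aut}\mathbb D$ for some $F\in\mathcal O(D,\mathbb D)$. If $F\circ f=\mathrm{id}$, we call $F$ a *left inverse* of $f$. A disc in $\mathbb D^2$ is a complex geodesic exactly when one of its components is an automorphism. Unimodular constants count as Blaschke products of degree zero.

Let $\mathcal R$ be the set of $2\times2$ matrices of operator norm less than $1$. Put $J=\operatorname{diag}(1,1,-1,-1)$ and $U(2,2)=\{M:M^*JM=J\}$. For $M\in U(2,2)$ and $\|C\|\le1$ define
$$
\Phi_M(C)=ZY^{-1},\qquad\text{where}\quad\begin{pmatrix}Y\\ Z\end{pmatrix}=M\begin{pmatrix}I\\ C\end{pmatrix}.
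$$
These maps act transitively on $\mathcal R$. They preserve $\overline{\mathcal R}$ and the set of unitary matrices, and they include the maps $C\mapsto UCV$ with $U,V$ unitary. The Kobayashi–Royden length of a vector $V$ at $C\in\mathcal R$ is
$$
\|(I-CC^*)^{-1/2}\,V\,(I-C^*C)^{-1/2}\|.\tag{1}
$$

Put $B_M(\mu,\nu)=\Phi_M(\operatorname{diag}(\mu,\nu))$. Suppose that $A\in\mathcal O(\mathbb D,\mathcal R)$ and that $A'(0)$ has length $1$. Then
$$
A(\lambda)=B_M(\lambda,h(\lambda)),\qquad h(0)=0,\quad h\notin\operatorname{Aut}\mathbb D\ \text{ or }\ h=\mathrm{id}.\tag{2}
$$
To see this, move $A(0)$ to $0$. The function $A(\lambda)/\lambda$ then has norm at most $1$, with equality at $0$. By the maximum principle it equals $U\operatorname{diag}(1,k(\lambda))V$ for constant unitary $U,V$.

## 3. The two domains and the results

We say that a matrix $A=(a_{ij})$ *lies over* $x\in\mathbb C^3$ if $x=(a_{11},a_{22},\det A)$. The *tetrablock* $\mathbb E$ consists of the points over which some $A\in\mathcal R$ lies. For $z\in\mathbb D^2$ put
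$$
\psi_z(a,x)=\frac{a\sqrt{(1-|z_1|^2)(1-|z_2|^2)}}{1-x_1z_1-x_2z_2+x_3z_1z_2}.
$$
The *hexablock* and the *pentablock* are
$$
\mathbb H=\Big\{(a,x)\in\mathbb C\times\mathbb E:\sup_{z\in\mathbb D^2}|\psi_z(a,x)|<1\Big\},\qquad
\mathbb P=\{(a_{21},\operatorname{tr}A,\det A):A\in\mathcal R\}.
$$
The *symmetrized bidisc* is $G_2=\{(\lambda_1+\lambda_2,\lambda_1\lambda_2):\lambda_1,\lambda_2\in\mathbb D\}$.

We need another description of $\mathbb H$ (compare [Bis-Pal-Tom 1]), and we include its proof. Put
$$
\sigma=1-|x_1|^2-|x_2|^2+|x_3|^2,\qquad\delta=|x_1x_2-x_3|.
$$
If $A$ lies over $x$, then
$$
|a_{12}a_{21}|=\delta,\qquad\det(I-A^*A)=\sigma-|a_{12}|^2-|a_{21}|^2.\tag{3}
$$
Hence $\mathbb E=\{|x_3|<1,\ \sigma>2\delta\}$. The function
$$
\rho(x)=\tfrac12\big(\sqrt{\sigma+2\delta}+\sqrt{\sigma-2\delta}\big)
$$
is continuous on $\overline{\mathbb E}$, and $\rho^2$ is the larger root of $t^2-\sigma t+\delta^2$. A matrix over $x\in\mathbb E$ with $a_{21}\ne0$ belongs to $\mathcal R$ if and only if $\delta/\rho<|a_{21}|<\rho$.

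If instead $|a_{21}|=\rho(x)$, then $\|A\|=1$. Take unit vectors with $A\xi=\eta$. Conjugation by $\operatorname{diag}(1,s)$, with $s<1$ close to $1$, moves $A$ into $\mathcal R$. Therefore
$$
|\eta_2|^2-|\xi_2|^2=|\xi_1|^2-|\eta_1|^2>0.\tag{4}
$$

The matrix $X=\left(\begin{smallmatrix}z_1&y\\0&z_2\end{smallmatrix}\right)$ is a contraction exactly when $|z_j|\le1$ and $|y|^2\le(1-|z_1|^2)(1-|z_2|^2)$. Moreover,
$$
\det(I-AX)=1-x_1z_1-x_2z_2+x_3z_1z_2-a_{21}y.
$$
It follows that $|\psi_z(a_{21},x)|<1$ for $A\in\mathcal R$. In the situation of (4), take
$$
z_1=\bar\eta_1/\bar\xi_1,\qquad z_2=\xi_2/\eta_2,\qquad y=(|\eta_2|^2-|\xi_2|^2)/(\bar\xi_1\eta_2).
$$
Then $X\eta=\xi$, so $\det(I-AX)=0$ and $|\psi_z(a_{21},x)|=1$. Thus $\sup_z|\psi_z(a,x)|=|a|/\rho(x)$. With
$$
\Theta(t,A)=(t\,a_{21},\ a_{11},\ a_{22},\ \det A)
$$
we obtain
$$
\mathbb H=\{(a,x):x\in\mathbb E,\ |a|<\rho(x)\}=\Theta(\overline{\mathbb D}\times\mathcal R).\tag{5}
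$$
In particular, for $(a,x)\in\mathbb H$ and every upper triangular contraction $X$,
$$
1-x_1z_1-x_2z_2+x_3z_1z_2-ay\ne0.\tag{6}
$$

By [Agl-Lyk-You, Theorem 1.1], $\mathbb P$ consists of the points $(a,\lambda_1+\lambda_2,\lambda_1\lambda_2)$ with $\lambda_j\in\mathbb D$ and
$$
2|a|<|1-\bar\lambda_2\lambda_1|+\sqrt{(1-|\lambda_1|^2)(1-|\lambda_2|^2)}.
$$
The right side equals $2\rho(s/2,s/2,p)$, where $s=\lambda_1+\lambda_2$ and $p=\lambda_1\lambda_2$. So $(a,s,p)\mapsto(a,s/2,s/2,p)$ identifies $\mathbb P$ with $\mathbb H\cap\{x_1=x_2\}$. The map $(a,x)\mapsto(a,x_1+x_2,x_3)$ retracts $\mathbb H$ onto $\mathbb P$.

Next we attach two polynomials to $M\in U(2,2)$. Write
$$
M\begin{pmatrix}1&0\\0&1\\ \mu&0\\0&\nu\end{pmatrix}
=\begin{pmatrix}\xi_1(\mu)&\tilde\xi_1(\nu)\\ \xi_2(\mu)&\tilde\xi_2(\nu)\\ \eta_1(\mu)&\tilde\eta_1(\nu)\\ \eta_2(\mu)&\tilde\eta_2(\nu)\end{pmatrix}.
$$
All entries are polynomials of degree at most one. For such a polynomial $\varphi$ put $\varphi^\sharp(\lambda)=\lambda\overline{\varphi(1/\bar\lambda)}$. Define
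$$
r_M(\mu,\nu)=\eta_2(\mu)\tilde\xi_2(\nu)-\xi_2(\mu)\tilde\eta_2(\nu),\qquad Q_M=\eta_2\eta_2^\sharp-\xi_2\xi_2^\sharp .
$$
The $(2,1)$ entry of $B_M$ equals $r_M/\det Y$. We call $M$ *admissible* if $r_M$ has no zero in $\mathbb D^2$.

**Theorem 1.** *The complex geodesics of $\mathbb H$ are exactly the following maps.*

(i) *$f=(0,h_1,h_2,h_1h_2)$, where $h_1,h_2\in\mathcal O(\mathbb D,\mathbb D)$ and one of them is an automorphism.*

(ii) *The maps*
$$
f=\frac{\big(g\sqrt{(1-|w_1|^2)(1-|w_2|^2)},\ \ w_1+\bar w_2h,\ \ w_2+\bar w_1h,\ \ w_1w_2+h\big)}{1+\bar w_1\bar w_2h},
$$
*where $w_1,w_2\in\mathbb D$, $g,h\in\mathcal O(\mathbb D,\mathbb D)$, and one of $g,h$ is an automorphism.*

(iii) *$f(\lambda)=\Theta\big(g(\lambda),B_M(\lambda,h(\lambda))\big)$, where $M$ is admissible, $h\in\mathcal O(\mathbb D,\mathbb D)$, and $g:\mathbb D\to\overline{\mathbb D}$ is holomorphic. If $Q_M\equiv0$, then $g$ is arbitrary. Otherwise $g$ is a unimodular constant, or an automorphism whose zero is a zero of $Q_M$.*

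*In case* (iii), *for every $(a,x)\in\mathbb H$ the equation*
$$
\xi_1^\sharp\eta_2-\eta_1^\sharp\eta_2\,x_1-\xi_1^\sharp\xi_2\,x_2+\eta_1^\sharp\xi_2\,x_3-\frac{Q_M}{g}\,a=0\tag{7}
$$
*in the unknown $\lambda$ has degree at most two and exactly one root $F_{M,g}(a,x)$ in $\mathbb D$. The function $F_{M,g}$ is a left inverse of $f$. Here $Q_M/g$ means $0$ if $Q_M\equiv0$.*

**Remark.** Admissibility is easy to test. Write $r_M=r_0(\mu)+\nu r_1(\mu)$. Then $M$ is admissible if and only if $r_0$ has no zero in $\mathbb D$ and $|r_1|\le|r_0|$ on $\mathbb T$.

For an example, let $0\le\beta\le\alpha<1$ and $\alpha>0$. Put $A_0=\sqrt{1-\alpha^2}$, $B_0=\sqrt{1-\beta^2}$ and $k=A_0B_0$, and take
$$
\xi=\Big(\frac{\alpha\mu}{A_0},\frac1{B_0}\Big),\quad
\eta=\Big(\frac\beta{B_0},\frac\mu{A_0}\Big),\quad
\tilde\xi=\Big(\frac1{A_0},\frac{\beta\nu}{B_0}\Big),\quad
\tilde\eta=\Big(\frac\nu{B_0},\frac\alpha{A_0}\Big).
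$$
Then $r_M=(\beta\mu\nu-\alpha)/k$ and $Q_M=(\alpha^2-\beta^2)\lambda/k^2$. Case (iii) becomes
$$
f=\frac{\big(g\,(\alpha-\beta\lambda h),\ kh,\ k\lambda,\ \lambda h-\alpha\beta\big)}{1-\alpha\beta\lambda h}.
$$
Here $h$ is arbitrary. The function $g$ is arbitrary if $\alpha=\beta$, and is a unimodular constant or a rotation otherwise.

In the pentablock the parameter $M$ can be eliminated.

**Theorem 2.** *A map $f=(a,s,p)\in\mathcal O(\mathbb D,\mathbb P)$ is a complex geodesic if and only if one of the following holds.*

(i) *$(s,p)$ is a complex geodesic of $G_2$.*

(ii) *For some $w\in\mathbb D$, $g\in\operatorname{Aut}\mathbb D$ and $h\in\mathcal O(\mathbb D,\mathbb D)$,*
$$
f=\frac{\big((1-|w|^2)g,\ \ 2(w+\bar wh),\ \ w^2+h\big)}{1+\bar w^2h}.
$$

(iii) *$p$ is a Blaschke product of degree two, $s=\bar sp$ on $\mathbb T$, $s^2\not\equiv4p$, and $a=gu$. Here $u$ is an outer function with $|u|^2=1-|s|^2/4$ on $\mathbb T$, and $g$ is a Blaschke product of degree zero or one.*

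The maps $(s,p)$ in (i) are listed in [Pfl-Zwo]. Note that (iii) places no condition on the zero of $g$.

**Corollary 3.** *Let $f$ be a complex geodesic of $\mathbb P$ that satisfies neither* (i) *nor* (ii). *Then $f$ is rational of degree at most three, with no poles in $\overline{\mathbb D}$. Every complex geodesic through two points of $f(\mathbb D)$ equals $f$ up to an automorphism of $\mathbb D$.*

Let $\mathcal F$ consist of the coordinates $x_1,x_2,x_3$, the functions $\psi_z$, and the functions $F_{M,g}$ of Theorem 1. This family depends on finitely many real parameters.

**Corollary 4.** *For $\zeta,\zeta'\in\mathbb H$,*
$$
\tilde k_{\mathbb H}(\zeta,\zeta')=c_{\mathbb H}(\zeta,\zeta')=\max_{F\in\mathcal F}d(F(\zeta),F(\zeta')).
$$
*The same formula holds in $\mathbb P$, with $\mathcal F$ restricted to $\{x_1=x_2\}$.*

The first equality is the theorem of [Edi]. The second one is the new part.

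## 4. Proof of Theorem 1

We begin with some identities. Fix $M$ and omit it from the notation. We regard $\xi,\eta$ as columns and $\xi^\sharp,\eta^\sharp$ as rows. The relation $M^*JM=J$ gives
$$
|\xi(\lambda)|^2-|\eta(\lambda)|^2=1-|\lambda|^2,\qquad\big(\xi^\sharp(\lambda),-\eta^\sharp(\lambda)\big)M=(\lambda,0,-1,0).\tag{8}
$$
So if $A=\Phi_M(C)=ZY^{-1}$, then
$$
\big(\xi^\sharp(\lambda)-\eta^\sharp(\lambda)A\big)Y=(\lambda-c_{11},\,-c_{12}).\tag{9}
$$
At a point $A=B(\lambda,\nu)$ we therefore have
$$
A\xi=\eta,\qquad\eta^\sharp A=\xi^\sharp,\qquad dc_{11}=\eta^\sharp\,(dA)\,\xi ,\tag{10}
$$
with all polynomials evaluated at $\lambda$. The last formula comes from differentiating the first entry of (9).

On $\mathbb T$ we have
$$
q:=\bar\lambda Q=|\eta_2|^2-|\xi_2|^2=|\xi_1|^2-|\eta_1|^2=|r_0|^2-|r_1|^2.\tag{11}
$$
Only the last equality needs a proof. Let $n$ be $\eta_2(\lambda)$ times the second row of $M$ minus $\xi_2(\lambda)$ times the fourth row. Since $MJM^*=J$, we have $nJn^*=|\eta_2|^2-|\xi_2|^2$. Also $n_2=r_0(\lambda)$, $n_4=r_1(\lambda)$ and $n_1+\lambda n_3=0$. For $|\lambda|=1$ this gives (11).

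Denote the left side of (7) by $P_g(\lambda;a,x)$. Direct expansion shows that
$$
P_1(\lambda;\Theta(1,A))=\det\left[\begin{pmatrix}\xi_1^\sharp&\xi_2^\sharp&-\eta_1^\sharp&-\eta_2^\sharp\\0&\eta_2&0&-\xi_2\end{pmatrix}\begin{pmatrix}I\\A\end{pmatrix}\right].
$$
Put $A=B(\mu,\nu)$, multiply by $\det Y$ and use (9). We get
$$
P_1\big(\lambda;\Theta(1,B(\mu,\nu))\big)=\frac{(\lambda-\mu)\,r(\lambda,\nu)}{\det Y}.\tag{12}
$$

Finally, let $w\in\mathbb D^2$. Let $M_w\in U(2,2)$ act on the coordinate pairs $(1,3)$ and $(2,4)$ by the matrices $(1-|w_j|^2)^{-1/2}\left(\begin{smallmatrix}1&\bar w_j\\w_j&1\end{smallmatrix}\right)$, for $j=1$ and $j=2$ respectively. With $\kappa=\sqrt{(1-|w_1|^2)(1-|w_2|^2)}$,
$$
A_w(h):=\Phi_{M_w}\begin{pmatrix}0&-h\\1&0\end{pmatrix}
=\frac1{1+\bar w_1\bar w_2h}\begin{pmatrix}w_1+\bar w_2h&-\kappa h\\ \kappa&w_2+\bar w_1h\end{pmatrix}.\tag{13}
$$
For $|h|<1$ this matrix has norm $1$, and $|\det A_w(h)|<1$ and $|a_{12}|<|a_{21}|$. By (3) it lies over a point $x\in\mathbb E$, with $|a_{21}|=\rho(x)$. So $(g,h)\mapsto\Theta(g,A_w(h))$ maps $\mathbb D^2$ into $\mathbb H$. This is the formula in (ii).

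### The listed maps are geodesics

They all take values in $\mathbb H$, by (5) and the preceding paragraph. In case (i) use $x_1$ or $x_2$. In case (ii) we have $\psi_{\bar w}\circ f=g$, and the last coordinate of $f$ is an automorphism whenever $h$ is.

Consider case (iii). Admissibility and (11) give $q\ge0$. If $Q\not\equiv0$, then $Q=c(\lambda-\lambda_0)(1-\bar\lambda_0\lambda)$ with $c>0$ and $|\lambda_0|\le1$. In all cases, therefore, $Q/g$ is a polynomial of degree at most two, and its modulus on $\mathbb T$ is $q$.

We have $\xi_1\eta_2\not\equiv0$. Otherwise (11) and $q\ge0$ would give $P_1\equiv0$, against (12). So we may define the rational functions
$$
z_1=\frac{\eta_1^\sharp}{\xi_1^\sharp},\qquad z_2=\frac{\xi_2}{\eta_2},\qquad y=\frac{Q/g}{\xi_1^\sharp\eta_2}.\tag{14}
$$
By (11), at the points of $\mathbb T$ where $\xi_1\eta_2\ne0$ they satisfy $|z_j|\le1$ and $|y|^2=(1-|z_1|^2)(1-|z_2|^2)$. Hence they have no poles on $\mathbb T$, and these relations hold on all of $\mathbb T$. Now
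$$
P_g=\xi_1^\sharp\eta_2\cdot\big(1-x_1z_1-x_2z_2+x_3z_1z_2-ay\big).
$$
By (6), the second factor does not vanish on $\mathbb T\times\mathbb H$. It equals $1$ at the origin of $\mathbb H$, so its winding number along $\mathbb T$ is always zero.

Thus $P_g(\cdot\,;a,x)$ has as many zeros in $\mathbb D$ as $\xi_1^\sharp\eta_2$. This number depends neither on $(a,x)$ nor on $g$. Formula (12) with $\mu=\nu=0$ shows that it is one:
$$
\xi_1^\sharp\eta_2\ \text{ has exactly one zero in }\mathbb D,\text{ counted with multiplicity}.\tag{15}
$$
The root $F_{M,g}$ is therefore simple and depends holomorphically on $(a,x)$. By (12),
$$
P_g(\lambda;f(\lambda))=P_1\big(\lambda;\Theta(1,B(\lambda,h(\lambda)))\big)=0 .
$$
So $F_{M,g}\circ f=\mathrm{id}$.

### Every geodesic is on the list

We use three lemmas. The first one lifts arbitrary discs.

**Lemma 5.** *Let $f=(a,x)\in\mathcal O(\mathbb D,\mathbb H)$, and assume that $a\not\equiv0$ or $x_1x_2-x_3\not\equiv0$. Then $f=\Theta(g,A)$ with $g,A$ holomorphic, $|g|\le1$ and $\|A\|\le1$, where $a_{21}$ is an outer function of modulus $\rho(x)$ on $\mathbb T$. Moreover, either $A(\mathbb D)\subset\mathcal R$, or $f=\Theta(\tilde g,A_w(h))$ for some $w\in\mathbb D^2$ and $\tilde g,h\in\mathcal O(\mathbb D,\mathbb D)$, where $\tilde g$ is a unimodular multiple of $g$.*

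*Proof.* Almost everywhere on $\mathbb T$ we have $|a|\le\rho(x)$ and $\delta(x)\le\rho(x)^2$. So $\log\rho(x)$ is integrable. Let $u$ be an outer function of modulus $\rho(x)$ on $\mathbb T$. Then $|a|\le|u|$ and $|x_1x_2-x_3|\le|u|^2$ in $\mathbb D$. Put
$$
g=\frac au,\qquad A=\begin{pmatrix}x_1&(x_1x_2-x_3)/u\\u&x_2\end{pmatrix}.
$$
By (3), the singular values of $A$ on $\mathbb T$ are $1$ and $|x_3|$. Hence $\|A\|\le1$ in $\mathbb D$.

Suppose that $\|A(\lambda)\|=1$ at some point of $\mathbb D$. By the maximum principle there are constant unit vectors with $A(\lambda)\xi=\eta$ for all $\lambda$. Since $|a_{12}|\le|a_{21}|$, formula (3) gives $|u|=\rho(x)$ in $\mathbb D$. So $|g|<1$, and (4) holds.

Set $w_1=\eta_1/\xi_1$ and $\bar w_2=\xi_2/\eta_2$. The contraction $\Phi_{M_w}^{-1}(A)$ sends $e_1$ to $\omega e_2$, for a unimodular constant $\omega$. It is therefore the conjugate by $\operatorname{diag}(1,\omega)$ of a matrix $\left(\begin{smallmatrix}0&-h\\1&0\end{smallmatrix}\right)$. This conjugation commutes with $\Phi_{M_w}$, so $f=\Theta(\omega g,A_w(h))$. Finally, $|x_3|<1$ gives $|h|<1$. $\square$

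Let $F\in\mathcal O(\mathbb H,\mathbb D)$ and $N=F\circ\Theta$. The map $\Theta$ does not change when $(t,A)$ is replaced by $(t/s,\,D_sAD_s^{-1})$, where $D_s=\operatorname{diag}(1,s)$. Differentiating at $s=1$ we obtain
$$
t\,\partial_tN=d_AN(KA-AK),\qquad K=\operatorname{diag}(0,1).\tag{16}
$$
For a unitary matrix $U$ put $M^U=M(U\oplus U)$. Note that $\Phi_{M^U}(\lambda I)=\Phi_M(\lambda I)$.

**Lemma 6.** *Let $g:\mathbb D\to\overline{\mathbb D}$ and $A:\mathbb D\to\mathcal R$ be holomorphic, with $N(g(\lambda),A(\lambda))=\lambda$. Then $A$ has the form* (2). *Furthermore:*

(a) *If $A=B_M(\lambda,h(\lambda))$ with $h\notin\operatorname{Aut}\mathbb D$, then along the disc $d_AN=\theta\,\eta^\sharp(dA)\xi$ for a constant $\theta>0$. In this case put $\widehat Q=Q_M$.*

(b) *If $A=\Phi_M(\lambda I)$, then along the disc $d_AN(KA-AK)=\theta\widehat Q$, where $\theta>0$ and $\widehat Q$ is a convex combination of polynomials $Q_{M^U}$.*

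(c) *If $\widehat Q\not\equiv0$, then $g$ is a unimodular constant, or an automorphism whose zero is a zero of $\widehat Q$.*

*Proof.* Assume first that $|g|<1$. The Kobayashi–Royden metric of $\mathbb D\times\mathcal R$ is the maximum of the metrics of the factors. So the norms of $\partial_tN$ and $d_AN$ add up to at most $1$.

Since $\partial_tN\cdot g'+d_AN(A')=1$, equality holds throughout. That is, $\theta:=d_AN(A')$ is the norm of $d_AN$, and $1-\theta$ is the norm of $\partial_tN$. The function $\theta$ is real and holomorphic, hence constant. If $\theta<1$, the Schwarz–Pick lemma gives $g\in\operatorname{Aut}\mathbb D$.

Suppose that $\theta=0$. Then (16) gives $g\,\partial_tN\equiv0$, while $\partial_tN\cdot g'\equiv1$. This is impossible, so $\theta>0$.

If $g$ is a unimodular constant, the same reasoning applied to $N(g,\cdot)$ on $\mathcal R$ gives $\theta=1$.

In either case $A'(\lambda)$ has the largest possible length for every $\lambda$, which gives (2). Moreover, $d_AN/\theta$ is a supporting functional of the norm (1) at $A'(\lambda)$. We now work in the coordinate $C=\Phi_M^{-1}(A)$.

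In case (a), the matrix inside the norm (1) is diagonal, and its first entry has strictly larger modulus than the second. So the supporting functional is unique and equals $dc_{11}$. Now apply (10). The same formula gives
$$
\eta^\sharp(KA-AK)\xi=\eta_2^\sharp\eta_2-\xi_2^\sharp\xi_2=Q_M .
$$

In case (b), the supporting functionals are $\operatorname{tr}(S\,dC)$ with $S\ge0$ and $\operatorname{tr}S=1$. The matrix $S(\lambda)$ is Hermitian and holomorphic, hence constant. Diagonalizing $S$, we write $\operatorname{tr}(S\,dC)$ as a convex combination of the functionals $dc_{11}$ attached to two matrices $M^U$. This proves (b).

If $|g|<1$, then (16) reads $g\,\partial_tN=\theta\widehat Q$. If $\widehat Q\not\equiv0$, then $\partial_tN\not\equiv0$. Hence $\theta<1$ and $g\in\operatorname{Aut}\mathbb D$, and $\widehat Q$ vanishes at the zero of $g$. $\square$

**Lemma 7.** *Let $A(\lambda)=\Phi_M(\lambda I)$, and assume that $a_{21}$ has no zero in $\mathbb D$.*

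(a) *If $a_{21}$ has a zero on $\mathbb T$, then some $M^U$ is admissible and satisfies $Q_{M^U}\equiv0$.*

(b) *Otherwise no convex combination of the $Q_{M^U}$ vanishes identically. Moreover, for every $\lambda_0\in\mathbb D$ some $M^U$ is admissible and satisfies $Q_{M^U}(\lambda_0)=0$ and $q>0$ on $\mathbb T$.*

*Proof.* Let $(N_1\,|\,N_2)$ be the $2\times4$ matrix formed by the fourth and second rows of $M$, in this order. The numerator of $a_{21}$ is $\det(N_1+\lambda N_2)$. So $N_1$ is invertible, and the eigenvalues of $T=N_1^{-1}N_2$ lie in $\overline{\mathbb D}$. From $N_1N_1^*-N_2N_2^*=\operatorname{diag}(-1,1)$ we get
$$
\det(I-TT^*)<0.\tag{17}
$$
Let $t_{11},t_{22}$ be the diagonal entries of $U^*TU$. Then
$$
r_{M^U}=\det(N_1U)\,\big(1+t_{11}\mu+t_{22}\nu+\mu\nu\det T\big).
$$

(a) Here $T$ has a unimodular eigenvalue. Choose $U$ so that $U^*TU$ is triangular and $|t_{22}|=1$. Then $r_{M^U}$ is a multiple of $(1+t_{11}\mu)(1+t_{22}\nu)$. It has no zero in $\mathbb D^2$, and $q\equiv0$ by (11).

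(b) We may change the parameter by $m(\lambda)=(a_0\lambda+b_0)/(\bar b_0\lambda+\bar a_0)$, where $|a_0|^2-|b_0|^2=1$. This multiplies $M$ on the right by a matrix that commutes with every $U\oplus U$. It preserves admissibility and replaces $Q$ by $(\bar b_0\lambda+\bar a_0)^2\,Q\circ m$.

The two zeros of $\det(I+\lambda T)$ on the Riemann sphere lie outside $\overline{\mathbb D}$. So we may move them to $\pm\tau^{-1/2}$, with $0\le\tau<1$. Then $T$ has eigenvalues $\pm\sqrt\tau$. Put $c=t_{11}=-t_{22}$. Up to nonzero constant factors, the second of which is positive and independent of $U$,
$$
r=1+c\mu-\nu(c+\tau\mu),\qquad q=1-\tau^2+2\operatorname{Re}\big((c-\tau\bar c)\lambda\big).
$$
The mean of $q$ over $\mathbb T$ is positive. This proves the first assertion.

As $U$ varies, $c$ runs through the numerical range of $T$. Let $b$ be the off-diagonal entry in a unitary triangular form of $T$. By the elliptical range theorem [Hor-Joh, Section 1.3], the numerical range is the closed elliptical disc with foci $\pm\sqrt\tau$ and minor axis $|b|$.

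Inequality (17) says that $|b|>1-\tau$. So the numerical range contains the confocal elliptical disc with semi-axes $(1\pm\tau)/2$. This disc is $\{c:|c-\tau\bar c|\le(1-\tau^2)/2\}$. We can therefore choose $U$ with
$$
c-\tau\bar c=-\frac{(1-\tau^2)\bar\lambda_0}{1+|\lambda_0|^2}.
$$
Then $q$ is a positive multiple of $|\lambda-\lambda_0|^2$ on $\mathbb T$, so $Q(\lambda_0)=0$. Since $|c|<1$ and $q>0$, the matrix $M^U$ is admissible. $\square$

*End of the proof of Theorem 1.* Let $f=(a,x)$ be a complex geodesic with left inverse $F$.

If $a\equiv0$ and $x_3\equiv x_1x_2$, then $(x_1,x_2)$ is a complex geodesic of $\mathbb D^2$, and (i) holds. Otherwise apply Lemma 5. If $f=\Theta(\tilde g,A_w(h))$, then $(\tilde g,h)$ is a complex geodesic of $\mathbb D^2$, and (ii) holds.

In the remaining case $f=\Theta(g,A)$, where $A(\mathbb D)\subset\mathcal R$ and $a_{21}$ has no zero in $\mathbb D$. By Lemma 6, $A$ has the form (2).

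*Case $h=\mathrm{id}$.* If $a_{21}$ has a zero on $\mathbb T$, then Lemma 7(a) gives (iii). If it has none, then Lemma 7(b) and Lemma 6(c) show that $g$ is a Blaschke product of degree at most one. Now Lemma 7(b) gives (iii), with $\lambda_0$ chosen as the zero of $g$ if there is one.

*Case $h\notin\operatorname{Aut}\mathbb D$.* Lemma 6(c) gives the condition on $g$. It remains to show that $M$ is admissible.

For small $c\in\mathbb C$, the function $h_c(\lambda)=h'(0)\lambda+c\lambda^2$ maps $\mathbb D$ into $\mathbb D$ and has the same $1$-jet at $0$ as $h$. By the Schwarz lemma, $N\big(g(\lambda),B(\lambda,h_c(\lambda))\big)=\lambda$. The graphs of the $h_c$ cover an open set. Hence
$$
N\big(g(\lambda),B(\lambda,\nu)\big)=\lambda\qquad\text{for all }\lambda,\nu\in\mathbb D.
$$
Apply Lemma 6(a) to the discs with constant $\nu$. It shows that $\partial N/\partial a_{12}$ at $(g(\lambda),B(\lambda,\nu))$ is a positive multiple of $\eta_1^\sharp(\lambda)\xi_2(\lambda)$. On the other hand, $\Theta$ does not depend on $a_{12}$ at points where $a_{21}=0$. So $\eta_1^\sharp(\lambda)\xi_2(\lambda)=0$ at every zero $(\lambda,\nu)\in\mathbb D^2$ of $r$.

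Suppose that $r(\lambda_0,\nu_0)=0$ at some point of $\mathbb D^2$. Since $r(\lambda_0,h(\lambda_0))\ne0$, the affine function $r(\lambda_0,\cdot)$ is not constant. So $r(\lambda,\cdot)$ has a zero in $\mathbb D$ for all $\lambda$ near $\lambda_0$. It follows that $\xi_2\equiv0$ or $\eta_1\equiv0$.

Let $b_{21}$ be the $(2,1)$ entry of $B$. By (10), $b_{21}\xi_1=\eta_2$ in the first case, and $b_{21}\eta_2^\sharp=\xi_1^\sharp$ in the second. The factor $\xi_1$, respectively $\eta_2^\sharp$, is not identically zero by (8). So $b_{21}$ does not depend on $\nu$, and
$$
b_{21}(\lambda_0,\nu_0)=a_{21}(\lambda_0)\ne0 .
$$
This contradiction shows that $M$ is admissible, and (iii) holds. $\square$

## 5. Proof of Theorem 2 and of the corollaries

We identify $\mathbb P$ with $\mathbb H\cap\{x_1=x_2\}$. Since this set is a retract of $\mathbb H$, a disc in $\mathbb P$ is a geodesic of $\mathbb P$ exactly when it is a geodesic of $\mathbb H$.

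**Lemma 8.** *If $M$ is admissible, then $\eta_1^\sharp\xi_1\not\equiv\eta_2^\sharp\xi_2$.*

*Proof.* Assume that the two polynomials coincide. On $\mathbb T$, the pairs $(|\xi_1|^2,|\eta_1|^2)$ and $(|\eta_2|^2,|\xi_2|^2)$ then have the same product. By (11) they also have the same difference. So $|\eta_2|=|\xi_1|$ on $\mathbb T$, and $\eta_2$ is a unimodular multiple of $\xi_1$ or of $\xi_1^\sharp$.

By (15), $\eta_2$ is not proportional to $\xi_1^\sharp$. Hence $\eta_2=\omega\xi_1$, and $\xi_1,\xi_1^\sharp$ are not proportional. Our assumption becomes $\eta_1^\sharp\xi_1=\bar\omega\,\xi_1^\sharp\xi_2$. Unique factorization of binary forms shows that $\xi_2$ and $\eta_1$ are multiples of $\xi_1$. By (8), $1-|\lambda|^2$ is then a constant multiple of $|\xi_1(\lambda)|^2$, which is absurd. $\square$

*Proof of Theorem 2.* Maps satisfying (i) are clearly geodesics. Maps satisfying (ii) are geodesics by Theorem 1(ii) with $w_1=w_2$.

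Let $f$ satisfy (iii). On $\mathbb T$ we have $\rho^2=\delta=1-|s|^2/4$. So Lemma 5 gives $f=\Theta(g,A)$ with $a_{21}=u$. The matrix $A$ is unitary on $\mathbb T$ and has determinant $p$, hence it is rational.

If $\|A\|\equiv1$, then $|g|<1$. So $g$ has degree one, and $f$ is a geodesic by Theorem 1(ii).

Otherwise write $A=\Phi_M(C)$ with $C(0)=0$. The group $U(2,2)$ is connected, so $\det C$ winds twice along $\mathbb T$, as $p$ does. Then $C(\lambda)/\lambda$ is an inner matrix function with constant determinant, hence a constant unitary matrix. After changing $M$ we have $A=\Phi_M(\lambda I)$. By Lemma 7, $f$ is of the form (iii) in Theorem 1.

Conversely, let $f$ be a geodesic of $\mathbb P$. We follow the cases in the proof of Theorem 1. We use a left inverse that depends only on $(a,x_1+x_2,x_3)$.

If $f=(0,h,h,h^2)$ with $h\in\operatorname{Aut}\mathbb D$, then (i) holds.

Suppose that $f$ is as in Theorem 1(ii). The equality $x_1=x_2$ reads $w_1-w_2=(\bar w_1-\bar w_2)h$. Since $|h|<1$, this forces $w_1=w_2$. We get (ii) if $g$ is an automorphism. If $h$ is an automorphism, then so is $p$, and we get (i).

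In the remaining case $f=\Theta(g,A)$, where $A$ has the form (2), $a_{11}=a_{22}$, and $a_{21}$ is outer. By our choice of left inverse, $\partial N/\partial a_{11}=\partial N/\partial a_{22}$ along the disc.

If $h\notin\operatorname{Aut}\mathbb D$, then Lemma 6(a) gives $\eta_1^\sharp\xi_1\equiv\eta_2^\sharp\xi_2$. But $M$ was shown to be admissible in this case, and Lemma 8 gives a contradiction.

Hence $A=\Phi_M(\lambda I)$. This matrix is unitary on $\mathbb T$, so $s=\bar sp$ and $|a_{21}|^2=1-|s|^2/4$ there. Its determinant $p$ is a Blaschke product of degree two. Since $|a_{12}|=|a_{21}|$ on $\mathbb T$, we have $s^2-4p=-4a_{12}a_{21}\not\equiv0$.

If $a_{21}$ has a zero on $\mathbb T$, then $\Theta(0,A)$ is a geodesic by Lemma 7(a) and Theorem 1. So (i) holds. If not, then $g$ is a Blaschke product of degree at most one, by Lemmas 6(c) and 7(b). So (iii) holds. $\square$

*Proof of Corollary 3.* By the last proof and Lemma 7(b), $f=\Theta(g,\Phi_M(\lambda I))$. Here $g$ is a Blaschke product of degree at most one, $M$ is admissible, $q>0$ on $\mathbb T$, and $Q_M/g$ is a polynomial. This gives the first assertion.

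Let $\tilde f=(\tilde a,\tilde s,\tilde p)$ be a geodesic through two points of $f(\mathbb D)$. Parametrize it so that it agrees with $f$ at two points of $\mathbb D$. Then $F_{M,g}\circ\tilde f=\mathrm{id}$. So $P_g(\lambda;\tilde f(\lambda))=0$ in $\mathbb D$ and almost everywhere on $\mathbb T$.

Fix such a point $\lambda\in\mathbb T$, and write $\tilde f(\lambda)=\Theta(t,A)$ with $|t|\le1$ and $\|A\|\le1$. In the notation (14),
$$
\det\left(I-A\begin{pmatrix}z_1&ty\\0&z_2\end{pmatrix}\right)=0 .
$$
Since $q>0$, we have $|z_j|<1$ and $y\ne0$. For $|t|<1$ the triangular matrix would have norm less than $1$. Hence $|t|=1$. After conjugating $A$ by a diagonal unitary matrix, we may assume that $t=g(\lambda)$.

The triangular matrix now maps $\eta$ to $\xi$, and its second singular value is $|z_1z_2|<1$. So it preserves length only on $\mathbb C\eta$. The vanishing of the determinant therefore gives $A\xi=\eta$, and then $\eta^\sharp A=\xi^\sharp$. In particular,
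$$
\xi_1\frac{\tilde a}g+\xi_2\frac{\tilde s}2=\eta_2,\qquad
\eta_2^\sharp\frac{\tilde a}g+\eta_1^\sharp\frac{\tilde s}2=\xi_1^\sharp .
$$
By Lemma 8 this system determines $\tilde a$ and $\tilde s$ almost everywhere on $\mathbb T$. Multiplying the relations $A\xi=\eta$ and $\eta^\sharp A=\xi^\sharp$ by the adjugate of $A$, we also get
$$
\xi_2\,\tilde p=\eta_2\frac{\tilde s}2-\eta_1\frac{\tilde a}g,\qquad
\eta_1^\sharp\,\tilde p=\xi_1^\sharp\frac{\tilde s}2-\xi_2^\sharp\frac{\tilde a}g .
$$
By Lemma 8 again, $\xi_2$ and $\eta_1$ do not both vanish identically. So $\tilde p$ is determined as well. The map $f$ satisfies the same equations, hence $\tilde f=f$. $\square$

*Proof of Corollary 4.* The domain $\mathbb H$ is taut. Indeed, $\mathbb E$ is bounded and hyperconvex (see [Edi-Kos-Zwo]), and $|a|/\rho(x)=\sup_z|\psi_z|$ is continuous and plurisubharmonic on $\mathbb C\times\mathbb E$.

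So two distinct points of $\mathbb H$ lie on a disc that realizes $\tilde k_{\mathbb H}$. By [Edi], $\tilde k_{\mathbb H}=c_{\mathbb H}$, so this disc is a complex geodesic $f$. The first part of Section 4 provides $F\in\mathcal F$ with $F\circ f\in\operatorname{Aut}\mathbb D$. This proves the formula for $\mathbb H$. It passes to the retract $\mathbb P$. $\square$

**Remark.** Edigarian's theorem is used only in Corollary 4. Theorems 1 and 2 and Corollary 3 do not depend on it.

The paper [Bis-Pal-Tom 2] considers domains attached to other linear subspaces of the $2\times2$ matrices, and one may ask for their geodesics too. Lemma 5 uses the fact that the omitted entry $a_{12}$ is a rational function of the coordinates of $\mathbb H$. For a general three-dimensional subspace, the omitted coordinate solves a quadratic equation instead. The argument given here does not cover that case.
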